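\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\bc}{\mathbf c}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\V}{\mathcal V}
\newcommand{\K}{\mathcal K}

\begin{document}

\title[Perfect continued fractions with a prescribed denominator]
{Perfect multidimensional continued fractions with a prescribed denominator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The sharp polynomial form of Zaremba's problem asks whether every polynomial
over $\mathbb F_q$ is the denominator of a continued fraction with linear
partial quotients. We study it for the $m$-continued fractions of Dai, Wang and
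Ye. Every polynomial of large degree is shown to be the denominator of a perfect
$m$-continued fraction when $m\ge5$, when $m\ge3$ and $q\ge3$, and when $m=2$
and $q\ge2000$. An asymptotic formula for the number of numerators is obtained,
uniformly in the denominator. It follows that each such polynomial is the
minimal polynomial of a multi-sequence with a perfect joint linear complexity
profile.
\end{abstract}
\maketitle

\section{Introduction}

Dai, Wang and Ye \cite{DWY} attached to a vector of $m$ formal Laurent series an
$m$-continued fraction, whose convergents are best rational approximants. Read
in terms of sequences, it gives the shortest linear recurrence for each prefix
of a multi-sequence. In the design of sequences one meets the inverse problem.
The recurrence $f$ is given, and one wants initial values for which the linear
complexity grows as regularly as possible. In other words, one wants a rational
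vector with denominator $f$ whose partial quotients are as small as possible.

For $m=1$ this is the polynomial version of Zaremba's conjecture, studied by
Niederreiter \cite{Ni}. Mesirov and Sweet \cite{MS} showed that linear partial
quotients suffice for irreducible $f$ over $\mathbb F_2$. This fails for many
reducible $f$, see \cite{Bl,NG}. Over $\mathbb F_q$ with $q>2$ linear partial
quotients are expected to suffice for every $f$. Blackburn \cite{Bl} and Friesen
\cite{Fr} proved this when $q$ is large compared with $\deg f$; see \cite{Ma}
for a survey. Over the integers, Bourgain and Kontorovich \cite{BK} proved
Zaremba's conjecture for almost all denominators, and recent preprints of
Shkredov \cite{Sh} and Zhang \cite{Zh} announce it for all denominators, with a
large bound on the partial quotients. We do not use these results. For $m\ge2$,
multi-sequences with a perfect profile were introduced by Xing \cite{Xi}.

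The contributions of this paper are the following. First, for a fixed field and
\emph{every} denominator of large degree, we find an $m$-continued fraction with
the least possible partial quotients. This is done in each dimension $m\ge2$,
with a restriction on $q$ which disappears for $m\ge5$. Second, we count these
continued fractions asymptotically. Third, we treat almost all denominators for
all $m\ge2$ and all $q$, except $q=2$ with $m\le3$. Fourth, we deduce the
corresponding statement for multi-sequences. The classical case $m=1$ is not
settled here. Neither is the problem for every denominator when $m=2$ and
$q<2000$, or when $m=3,4$ and $q=2$.

We use the circle method. Cutting a continued fraction in two, so that its
denominator becomes a bilinear form, is an idea of \cite{BK}, as is the use of a
spectral gap on the major arcs. The bilinear form is estimated by Kloosterman's
refinement, in a form close to the dot product estimates of \cite{HI}. The place
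at infinity is handled by a cancellation in the spirit of Dolgopyat \cite{Do},
which we derive from the Mayer expansion \cite{SS}. For $m=2$ Kloosterman's
refinement gives no saving. In that case we cut at one third of the length and
use Linnik's dispersion method and Weil's bound.

Section 2 fixes notations, and Section 3 collects facts on characters. Section 4
describes perfect $m$-continued fractions. The main results are stated in
Section 5 and proved in Section 6.

\section{Notations}

$F$ is the field with $q$ elements, $m\ge2$ is an integer, and
\[
\kappa=\frac q{q-1},\qquad A=F[z],\qquad \varpi=z^{-1},\qquad
K=F((\varpi)),\qquad O=F[[\varpi]].
\]
The degree is extended to $K$, and $|a|=q^{\deg a}$. The set of polynomials of
degree less than $s$ is $A_{<s}$. The letters $d,g$ denote monic polynomials,
$p$ a monic irreducible, and $f$ a monic polynomial of degree $n$.

Vectors in $A^{m+1}$ are columns indexed by $0,\dots,m$, with standard basis
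$e_0,\dots,e_m$. The degree of a vector is the largest degree of a component. A
vector is \emph{primitive} if its components generate the unit ideal, and
$\Omega_d$ is the set of primitive vectors in $(A/d)^{m+1}$.

For $\alpha\in K$, $\psi(\alpha)$ is the value of a fixed nontrivial additive
character of $F$ at the coefficient of $\varpi$ in $\alpha$. We put
$R_d(h)=\sum^*_a\psi(ah/d)$, where the star means that $a$ runs over
$(A/d)^\times$.

$\E$ denotes expectation. Norms of functions are $\ell^2$ norms for counting
measure. Implied constants, and the positive constant $c$, depend only on $q$
and $m$, and $n$ is taken large. We use freely that a nonzero polynomial of
degree $O(n)$ has $o(n)$ distinct prime factors and $q^{o(n)}$ divisors.

\section{Characters}

A \emph{Hayes character} \cite{Ha} is a continuous character $\chi$ of
$1+\varpi O$. Its \emph{conductor} $j(\chi)$ is the least $j\ge0$ such that
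$\chi$ is trivial on $1+\varpi^{j+1}O$. There are $q^j$ characters of conductor
at most $j$. For monic $h$ we put $\chi(h)=\chi(\varpi^{\deg h}h)$.

The group $\Theta=\varpi O/\varpi^{n+1}O$ is dual to $A_{<n}$ under
$\psi(\theta h)$. Let $\Theta_j$ be the image of $\varpi^{n+1-j}O$ in $\Theta$.
If $\deg d+j\le n$, a comparison of sizes gives
\begin{equation}\label{ann}
(dA_{<n-\deg d-j})^\perp=\{a/d:\deg a<\deg d\}+\Theta_j .
\end{equation}

\begin{lemma}\label{farey}
Each $\theta\in\Theta$ is uniquely of the form $a/d+\beta$, where $(a,d)=1$,
$\deg a<\deg d\le\lfloor n/2\rfloor$ and
$\beta\in\Theta_{\lceil n/2\rceil-\deg d}$. Moreover, for $h$ monic of degree
$n$ and $j\le n$,
\begin{equation}\label{addmult}
\sum_{\beta\in\Theta_j}\psi(\beta(h-f))
=\sum_{j(\chi)\le j}\chi(h)\overline{\chi(f)} .
\end{equation}
\end{lemma}

\begin{proof}
Existence is Dirichlet's theorem. Uniqueness holds because distinct fractions
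with denominators $d,d'$ differ by at least $|dd'|^{-1}$. Both sides of
\eqref{addmult} equal $q^j$ if $\deg(h-f)<n-j$, and vanish otherwise.
\end{proof}

\begin{definition}
({\it Type and level}) Let $\theta=a/d+\beta$ be as above, and let $j$ be least
with $\beta\in\Theta_j$. We call $(d,j)$ the \emph{type} of $\theta$, and
$\deg d+j$ its \emph{level}.
\end{definition}

\begin{lemma}\label{had}
Let $\chi$ have conductor $j$, and let $s=\max(j-1,0)$. The matrix
$(\chi(1+\xi\cdot\eta))$, indexed by $\xi,\eta\in(\varpi O/\varpi^{s+1}O)^m$,
has operator norm $q^{ms/2}$.
\end{lemma}

\begin{proof}
It suffices to show that distinct rows $\xi,\xi'$ are orthogonal. Let
$t\in[1,j-1]$ be the least $\varpi$-adic valuation of a component of $\xi-\xi'$,
attained at the index $i$. Adding $a\varpi^{j-t}$ to $\eta_i$, with $a\in F$,
multiplies
\[
\frac{1+\xi\cdot\eta}{1+\xi'\cdot\eta}
=1+\frac{(\xi-\xi')\cdot\eta}{1+\xi'\cdot\eta}
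\]
by $1+ab\varpi^j$ modulo $\varpi^{j+1}$, where $b\ne0$ is the leading
coefficient of $\xi_i-\xi_i'$. The sum of $\chi(1+ab\varpi^j)$ over $a$ is zero.
\end{proof}

\begin{lemma}\label{dil}
The operator which sends a function $\phi$ on $\Omega_d$ to
$u\mapsto\sum_a^*\psi(-af/d)\phi(au)$ has norm at most
$|d|^{1/2}|(d,f)|^{1/2}$.
\end{lemma}

\begin{proof}
The operator is normal. Its eigenvalues are among the Gauss sums
$G(f)=\sum_a^*\omega(a)\psi(-af/d)$, where $\omega$ is a character of
$(A/d)^\times$. Let $\varphi$ be the order of this group. Then
$\sum_{h\bmod d}|G(h)|^2=|d|\varphi$. Also $|G|$ is constant on the orbit of $f$
under $(A/d)^\times$, and this orbit has at least $\varphi/|(d,f)|$ elements.
\end{proof}

\begin{lemma}\label{gcd}
Uniformly in $f$ and $D$, we have
$\sum_{\deg d=D}|(d,f)|^{1/2}\le q^De^{o(\sqrt n)}$.
\end{lemma}

\begin{proof}
The sum is at most
$q^D\sum_{g\mid f}|g|^{-1/2}\le q^D\exp(4\sum_{p\mid f}|p|^{-1/2})$. The primes
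with $|p|\le n$ contribute $O(\sqrt n/\log n)$ to the last sum. So do the other
prime factors of $f$, since there are $O(n/\log n)$ of them.
\end{proof}

\section{Perfect $m$-continued fractions}

\subsection{Denominators}
We recall the construction of \cite{DWY}. An $m$-continued fraction
$[\underline 0,h_1,\underline a_1,\dots,h_n,\underline a_n]$ has indices
$h_k\in\{1,\dots,m\}$ and partial quotients $\underline a_k\in A^m$. One starts
from the identity matrix of order $m+1$. At step $k$ one exchanges the $h_k$-th
column with the last column. Then one adds to the last column the combination of
the first $m$ columns with coefficients $\underline a_k$. The last column is now
$(\underline p_k,Q_k)$, and $\underline p_k/Q_k$ is the $k$-th convergent. It is
in lowest terms, because the matrix is unimodular.

\begin{definition}
({\it Perfect $m$-continued fraction}) We call the expression above
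\emph{perfect} if, for every $k$, we have $h_k\equiv k\pmod m$, the component
$a_{k,h_k}$ has degree one, and the other components of $\underline a_k$ are
constant. We denote by $N(f)$ the number of perfect $m$-continued fractions with
$Q_n\in F^\times f$.
\end{definition}

These expressions satisfy Conditions 1--4 of \cite[\S5]{DWY}, with $t_k=1$ and
$v_k=\lceil k/m\rceil$, so they are strict $m$-continued fractions. By
\cite[\S6]{DWY} distinct strict $m$-continued fractions have distinct values.
Thus $N(f)$ counts distinct rational vectors with exact denominator $f$.

Let $\Sigma=F^m\times F^\times$. Its elements $(c_0,\dots,c_m)$ are called
\emph{letters}. For a word $\bc$ with letters $(c_{k,0},\dots,c_{k,m})$,
$1\le k\le n$, put
\begin{equation}\label{rec}
P_k=zP_{k-1}+\sum_{i=0}^mc_{k,i}P_{k-1-i},\qquad
P_0=1,\quad P_{-1}=\dots=P_{-m}=0 .
\end{equation}

\begin{pro}\label{words}
$N(f)$ is the number of words $\bc\in\Sigma^n$ with $P_n=f$.
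\end{pro}

\begin{proof}
Write $a_{k,h_k}=\lambda_kz+\mu_k$. For $1\le i<m$ let $\nu_{k,i}$ be the
component of $\underline a_k$ whose index is congruent to $k-i$. With $Q_0=1$
and $Q_i=0$ for $i<0$, the construction gives
\[
Q_k=(\lambda_kz+\mu_k)Q_{k-1}+\sum_{i=1}^{m-1}\nu_{k,i}Q_{k-1-i}+Q_{k-1-m}.
\]
Put $\Lambda_k=\lambda_1\cdots\lambda_k$, with $\Lambda_k=1$ for $k\le0$. Then
$P_k=Q_k/\Lambda_k$ satisfies \eqref{rec} with $c_{k,0}=\mu_k/\lambda_k$,
$c_{k,i}=\nu_{k,i}\Lambda_{k-1-i}/\Lambda_k$ and
$c_{k,m}=\Lambda_{k-1-m}/\Lambda_k$. Once the earlier partial quotients are
fixed, this matches the choices of $\underline a_k$ bijectively with $\Sigma$.
\end{proof}

\subsection{The two vectors of a word}
To a letter we attach the matrix with first row $(z+c_0,c_1,\dots,c_m)$ and
further rows $e_0^{\mathsf T},\dots,e_{m-1}^{\mathsf T}$. It lies in
$\mathrm{GL}_{m+1}(A)$. For a word $\bc$ of length $k$ let $M(\bc)$ be the
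product of these matrices, with the first letter on the right. Put
\[
x(\bc)=M(\bc)e_0=(P_k,\dots,P_{k-m})^{\mathsf T},\qquad
y(\bc)=M(\bc)^{\mathsf T}e_0 .
\]
Both vectors are primitive and lie in the box
\[
B_k=z^ke_0+A_{<k}^{m+1}.
\]
If a word of length $n$ is cut as $\bc\bc'$, then
\begin{equation}\label{cut}
P_n=x(\bc)\cdot y(\bc').
\end{equation}
For $u\in B_k$ let $[u]=(u_1/u_0,\dots,u_m/u_0)\in(\varpi O)^m$, and let $[u]_s$
be its class modulo $\varpi^{s+1}$. From now on the letters are independent and
uniformly distributed.

\begin{lemma}\label{flat}
Let $\bc$ have length $k$, and let $u$ be $x(\bc)$ or $y(\bc)$.
\begin{enumerate}
\item The law of $u$ is at most $O(\kappa^k)$ times the uniform law on $B_k$.
\item For $s\le k$, $[x(\bc)]_s$ depends only on the last $s$ letters, and
$[y(\bc)]_s$ only on the first $s$ letters.
\item If $\deg d=D$ and $D+s\le k$, each value of $(u\bmod d,[u]_s)$ has
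probability $O(\kappa^{D+s}q^{-(m+1)D-ms})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $(c_0,\dots,c_m)$ be the first letter, and let $y'$ belong to the rest of
the word. With $y'_{m+1}=0$ we have
\[
y_0=(z+c_0)y_0'+y_1',\qquad y_i=c_iy_0'+y'_{i+1}\quad(1\le i\le m).
\]
So $y_0'$ is the monic multiple of $y_m$, and division by $y_0'$ recovers the
letter and $y'$. Hence $y(\bc)$ determines $\bc$. Similarly, for $k>m$ the vector
$x(\bc)$ determines the last letter and $P_{k-1-m}$ through \eqref{rec}, as
$P_i$ is monic of degree $i$ and $c_{k,m}\ne0$. So it determines all letters but
the first $m$. Finally $|B_k|=\kappa^k|\Sigma|^k$.

(2) For $\eta=[y]$ and $\eta'=[y']$ we have
$\eta_i=(c_i+\eta'_{i+1})/(z+c_0+\eta_1')$. Appending a letter changes $\xi'=[x]$
into $\xi$, where $\xi_1=1/(z+c_0+\sum_{i\ge1}c_i\xi_i')$ and
$\xi_{i+1}=\xi_1\xi_i'$. Both maps contract distances by at least the factor $q$.

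(3) If $v$ is uniform on $B_s$, then $[v]_s$ is uniform. By (1) and (2), each
value of $[u]_s$ therefore has probability $O(\kappa^sq^{-ms})$. Now fix all
letters except the first $D$ (for $x$) or the last $D$ (for $y$). This fixes
$[u]_s$, and $u$ is a fixed invertible matrix times the vector of a random word
of length $D$. Reduction modulo $d$ is injective on $B_D$, so (1) finishes the
proof.
\end{proof}

\section{Main Results}

Put
\[
\mathfrak S(f)=\frac1{1-q^{-m}}\prod_{p\mid f}(1-|p|^{-m}).
\]
Since $\prod_p(1-|p|^{-m})=1-q^{1-m}$, we have $\mathfrak S(f)\ge1/2$.

\subsection{Every denominator-I}

\begin{theorem}\label{main}
Assume that $m\ge5$, or that $m\ge3$ and $q\ge3$, or that $m=2$ and $q\ge2000$.
Then for every monic $f$ of degree $n$,
\begin{equation}\label{asym}
N(f)=\bigl(q^{m-1}(q-1)\bigr)^n\bigl(\mathfrak S(f)+O(e^{-c\sqrt n})\bigr).
\end{equation}
In particular, all but finitely many polynomials are, up to a constant factor,
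denominators of perfect $m$-continued fractions.
\end{theorem}

There are $q^{mn}\prod_{p\mid f}(1-|p|^{-m})$ proper rational vectors with exact
denominator $f$. So the proportion of perfect ones is asymptotic to
$(1-1/q)^n/(1-q^{-m})$, whatever the factorization of $f$.

\subsection{Almost every denominator-I}

\begin{theorem}\label{almost}
Let $m\ge2$, and let $m\ge4$ if $q=2$. Then \eqref{asym} holds for all but
$O(q^ne^{-c\sqrt n})$ of the monic polynomials of degree $n$.
\end{theorem}

\subsection{An application to multi-sequences}
Let $L_N$ be the joint linear complexity of the first $N$ terms of a
multi-sequence with $m$ components. Its profile is \emph{perfect} as long as
$L_N=\lceil mN/(m+1)\rceil$.

\begin{cor}
Let $q,m$ be as in Theorem \ref{main}. Every monic $f$ of sufficiently large
degree $n$ is the minimal polynomial of a multi-sequence with $m$ components for
which
\[
L_N=\min\Bigl\{n,\Bigl\lceil\frac{mN}{m+1}\Bigr\rceil\Bigr\}\qquad
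\text{for all }N\ge1 .
\]
\end{cor}

\begin{proof}
Take the coefficients of $\underline p_n/Q_n$ for a perfect $m$-continued
fraction counted by $N(f)$. By \cite[\S6.3]{DWY}, $L_N$ is the largest $k\le n$
with $k-1+\lceil k/m\rceil\le N$.
\end{proof}

\section{Proofs of Main Results}

Let $P=P_n$ be the polynomial of a random word of length $n$, and put
\[
T(d,\chi)=\E\,\chi(P)R_d(P-f).
\]
Throughout, $D=\deg d$ and $j=j(\chi)$. By Proposition \ref{words} and Lemma
\ref{farey},
\begin{equation}\label{circle}
\frac{N(f)}{(q^{m-1}(q-1))^n}=\sum_{\theta\in\Theta}\E\,\psi(\theta(P-f))
=\sum_{\substack{D\le\lfloor n/2\rfloor\\ D+j\le\lceil n/2\rceil}}
\overline{\chi(f)}\,T(d,\chi).
\end{equation}
The $\theta$ of type $(d,j)$ contribute exactly the terms with modulus $d$ and
conductor $j$.

\subsection{A bilinear estimate}
Let $(d,\chi)$ occur in \eqref{circle}, and put $s=\max(j-1,0)$, so that
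$D+s\le\lfloor n/2\rfloor$. Cut the word after $\lfloor n/2\rfloor$ letters. By
\eqref{cut}, $P=x\cdot y$ with $x,y$ independent, and
\begin{equation}\label{chisplit}
\chi(P)=\chi(x_0)\chi(y_0)\chi(1+[x]_s\cdot[y]_s).
\end{equation}
For $u\in\Omega_d$ put
\begin{align*}
\alpha(u,\xi)&=\E\,\chi(x_0)\,\one\{x\equiv u\bmod d,\ [x]_s=\xi\},\\
\beta_d(u,\eta)&=\E\,\chi(y_0)\,\psi(u\cdot y/d)\,\one\{[y]_s=\eta\}.
\end{align*}
For $(a,d)=1$ we have
\[
\E\,\chi(P)\psi(aP/d)
=\sum_{u,\xi,\eta}\alpha(u,\xi)\,\chi(1+\xi\cdot\eta)\,\beta_d(au,\eta).
\]
Lemma \ref{flat}(3) gives $\|\alpha\|^2\ll\kappa^{D+s}q^{-(m+1)D-ms}$. By Lemmas
\ref{had} and \ref{dil},
\begin{equation}\label{half}
T(d,\chi)\ll|(d,f)|^{1/2}\kappa^{(D+j)/2}q^{-mD/2}\|\beta_d\| .
\end{equation}
Parseval's identity and Lemma \ref{flat}(3) give
$\|\beta_d\|^2\ll\kappa^{D+s}q^{-ms}$. Hence
\begin{align}
T(d,\chi)&\ll|(d,f)|^{1/2}(\kappa q^{-m/2})^{D+j},\label{minor}\\
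\E\,\chi(P)\psi(aP/d)&\ll q^{-D/2}(\kappa q^{-m/2})^{D+j}.\label{point}
\end{align}

\subsection{Small levels}
The group $\Gamma=\SL_{m+1}(A)$ is generated by the elementary matrices
$E_{ik}(a)$, so it is perfect. It is a lattice in $\SL_{m+1}(K)$, so it has
Kazhdan's property (T) \cite[Theorems 1.4.15 and 1.7.1]{BHV}.

\begin{lemma}\label{gap}
There are $L\ge1$ and $\lambda<1$, depending only on $q$ and $m$, with the
following property. Let $\pi$ be a unitary representation of
$\mathrm{GL}_{m+1}(A)$ without nonzero $\Gamma$-fixed vectors, and let $\omega$
be any function of modulus one on $\Sigma^L$. Then
$\|\E\,\omega(\bc)\pi(M(\bc))\|\le\lambda$.
\end{lemma}

\begin{proof}
Let $M$ be the matrix of the letter $(0,\dots,0,1)$. Then $M=CE$, where
$E=E_{m0}(z)$ and $Ce_i=e_{i+1}$, with indices modulo $m+1$. Let $H\subset\Gamma$
be generated by the elements
\begin{equation}\label{gens}
M^{-s}E_{m,m-1}(a)M^s,\qquad a\in F,\ s\ge0 .
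\end{equation}
The group $H'=EHE^{-1}$ contains $E_{m,m-1}(a)$ and is stable under
$\sigma:X\mapsto C^{-1}E^{-1}XEC$. For $1\le i\le m$ the matrix $E_{i,i-1}(a)$
commutes with $E$, so $\sigma$ lowers both of its indices by one. Thus $H'$
contains $E_{i,i-1}(a)$ for all $i$ modulo $m+1$. Taking commutators, it contains
$\SL_{m+1}(F)$. It also contains $\sigma(E_{1m}(a))=E_{0,m-1}(a)E_{0m}(az)$,
hence $E_{0m}(az)$, and hence every elementary matrix. So $H=\Gamma$. Only
finitely many $s$ were used, so for some $L$ the set $S$ of the elements
\eqref{gens} with $s<L$ generates $\Gamma$.

The letter $(0,\dots,0,a,1)$ has the matrix $ME_{m,m-1}(a)$. So each element of
$S$ is $M(\bc')^{-1}M(\bc)$ for two words of length $L$. Suppose that our
operator sends a unit vector $v$ to a vector of norm $1-\delta$. Then the vectors
$\omega(\bc)\pi(M(\bc))v$ are within $O(\sqrt\delta)$ of one another. So each
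$X\in S$ sends $v$ within $O(\sqrt\delta)$ of a multiple of $v$ by a scalar of
modulus one. As $\Gamma$ is perfect, $X$ is a fixed word in $S^{\pm1}$ in which
each generator has total exponent zero. The scalars cancel in this word, so
$\|\pi(X)v-v\|\ll\sqrt\delta$. Property (T) now bounds $\delta$ from below.
\end{proof}

\begin{lemma}\label{mayer}
Let $\chi$ have conductor $j$.
\begin{enumerate}
\item Choose blocks of consecutive positions, any two of them separated by at
least $j$ other positions, and fix the letters outside the blocks. Then
$\chi(P)$ is a product of functions of modulus one, each depending on the
letters of a single block.
\item If $j\ge1$ and all letters outside $j$ consecutive positions are fixed,
then $|\E\,\chi(P)|\le q^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an interval $I=[k-i,k]\subset[1,n]$ of integers, with $0\le i\le m$, put
$c_I=c_{k,i}$ and $t_I=c_I\varpi^{|I|}$. By \eqref{rec},
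\[
Z:=\varpi^nP=\sum_{\mathcal I}\prod_{I\in\mathcal I}t_I,
\]
summed over all families $\mathcal I$ of pairwise disjoint intervals. Regard the
$c_I$ as indeterminates over $\mathbb Q$, and expand $\log Z$ in the $t_I$. To a
monomial attach the intersection graph of its intervals. If this graph is
disconnected, the coefficient is zero, because $Z$ factors when the other
variables are set to zero.

If the monomial is squarefree and its graph is a path $I_1,\dots,I_r$, the
coefficient is $(-1)^{r-1}$. To see this, set the other variables to zero and let
$Z'=Z|_{t_{I_1}=0}$. The coefficient of $t_{I_1}$ in $\log Z$ is
$1-t_{I_2}\,\partial\log Z'/\partial t_{I_2}$, and we use induction.

The congruences for $Z$ which we derive from these two facts have integer
coefficients, so they hold over $F$.

(1) A connected monomial of degree at most $j$ in $\varpi$ involves letters from
at most one block. Fix reference letters in the blocks, giving the value $Z^0$.
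Let $Z^\nu$ be the value when only block $\nu$ is changed from its reference
letters. Then $Z\equiv Z^0\prod_\nu(Z^\nu/Z^0)\pmod{\varpi^{j+1}}$.

(2) If $j\le2$, let $I$ consist of the $j$ free positions. Then $c_I$ is uniform
on $F$, and $Z\equiv Z|_{c_I=0}(1+c_I\varpi^j)\pmod{\varpi^{j+1}}$. So the mean
is zero.

If $j\ge3$, write $j=i_1+i_2+a(m+1)$ with $1\le i_1,i_2\le m$ and $a\ge0$. Among
the free positions take an interval $I$ of length $i_1$ ending at some $b$, and
an interval $J$ of length $i_2$ starting at $b+am$. They are distinct. In a
connected monomial divisible by $t_It_J$, each of the $am$ pairs $\{k,k+1\}$ in
$[b,b+am]$ lies in a further interval. So its degree in $\varpi$ is at least $j$.
Equality holds only for the path formed by $I$, the intervals
$[b+(\nu-1)m,b+\nu m]$ with $1\le\nu\le a$, and $J$. The variables of these
middle intervals are nonzero. Fixing all variables except $c_I$ and $c_J$, we get
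\[
Z(c_I,c_J)\,Z(0,0)\equiv Z(c_I,0)\,Z(0,c_J)\,(1+\gamma c_Ic_J\varpi^j)
\pmod{\varpi^{j+1}}
\]
with $\gamma\in F^\times$. The $q\times q$ matrix
$(\chi(1+\gamma c_Ic_J\varpi^j))$ has norm $q^{1/2}$, which proves (2).
\end{proof}

\begin{pro}\label{major}
There is $\varepsilon>0$, depending only on $q$ and $m$, such that the $\theta$
of level at most $\rho_0=\varepsilon\sqrt n$ contribute
$\mathfrak S(f)+O(e^{-c\sqrt n})$ to \eqref{circle}.
\end{pro}

\begin{proof}
Let $\pi$ be the permutation representation on $\ell^2(\Omega_d)$. Since $\Gamma$
is transitive on $\Omega_d$, its fixed vectors are the constants. The number
$T(d,\chi)$ is a matrix coefficient of $\E\,\chi(P)\pi(M(\bc))$, taken between
the point mass at $e_0$ and the function $R_d(u_0-f)$. This function has norm at
most $|d|^{(m+3)/2}$.

Choose $r=\lfloor n/(L+2j)\rfloor$ blocks of length $L+j$, separated by $j$
positions, and fix the other letters. By Lemma \ref{mayer}(1) the operator
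becomes a product of unitary operators and $r$ averages, one over each block. On
the orthogonal complement of the constants each average has norm at most
$\lambda$, by Lemma \ref{gap}. On the constants it has norm at most $q^{-1/2}$ if
$\chi\ne1$, by Lemma \ref{mayer}(2). We may assume $\lambda\ge q^{-1/2}$. Thus
\[
T(d,\chi)=\one\{\chi=1\}\,\mathfrak a(d)+O(|d|^{(m+3)/2}\lambda^r),
\]
where $\mathfrak a(d)$ is the mean of $R_d(u_0-f)$ on $\Omega_d$. The errors add
up to
\[
O\bigl(n\,q^{(m+5)\rho_0/2}\lambda^{n/(L+2\rho_0)}\bigr),
\]
which is $O(e^{-c\sqrt n})$ for small $\varepsilon$.

The function $\mathfrak a$ is multiplicative, vanishes on $p^e$ for $e\ge2$, and
satisfies $\mathfrak a(p)=-R_p(f)/(|p|^{m+1}-1)$. Hence
$|\mathfrak a(d)|\le|d|^{-m}$, and the terms with $D>\rho_0$ have sum
$O(q^{-\rho_0})$. Finally
\[
\sum_d\mathfrak a(d)=\prod_p(1-|p|^{-m-1})^{-1}\prod_{p\mid f}(1-|p|^{-m})
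=\mathfrak S(f).\qedhere
\]
\end{proof}

\subsection{Every denominator-II}

\begin{proof}[Proof of Theorem \ref{main} for $m\ge3$]
The hypothesis means that $\sigma=\kappa q^{1-m/2}$ is less than $1$. By
\eqref{minor} and Lemma \ref{gcd}, the levels above $\rho_0$ contribute
\[
\ll e^{o(\sqrt n)}\sum_{\rho>\rho_0}(\rho+1)\sigma^\rho\ll e^{-c\sqrt n}
\]
to \eqref{circle}. Now apply Proposition \ref{major}.
\end{proof}

For the rest of this subsection let $m=2$ and $q\ge2000$. Let $\Delta$ be the
least integer with $\Delta\ge n/2000$ and $3\mid n+\Delta$. The case $m=2$ of
Theorem \ref{main} follows from Proposition \ref{major} and the next two
propositions.

\begin{pro}
The $\theta$ with level in $(\rho_0,\Delta]$ contribute $O(e^{-c\sqrt n})$ to
\eqref{circle}.
\end{pro}

\begin{proof}
Fix $D$ and $j$ with $\rho_0<D+j\le\Delta$.

Suppose first that $j\ge D$. We argue as in Proposition \ref{major}, with six
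blocks of length $2j$. Apply \eqref{chisplit} with the cut at the middle of a
block. A matrix coefficient of the average over this block, between unit vectors,
has the form
\[
\sum_{\xi,\eta}\chi(1+\xi\cdot\eta)\langle v(\xi),v'(\eta)\rangle .
\]
Here $\|v(\xi)\|$ and $\|v'(\eta)\|$ are at most the probabilities that
$[x]_{j-1}=\xi$ and that $[y]_{j-1}=\eta$. By Lemmas \ref{had} and \ref{flat},
each average has norm $O((\kappa/q)^j)$. Hence
$T(d,\chi)\ll q^{5D/2}(\kappa/q)^{6j}$. The sum over $d$ and $\chi$ is
$O((\kappa^6q^{-3/2})^j)$.

Suppose now that $j<D$. We average $\|\beta_d\|^2$ over $d$. Fix all letters of
the word of $y$ except the last $2D$. Then $[y]_s$ is fixed, and $y$ is a fixed
invertible matrix times the vector $\tilde y\in B_{2D}$ of these $2D$ letters.
The functions $\tilde y\mapsto\psi(u\cdot\tilde y/d)$, with $\deg d=D$ and
$u\in\Omega_d$, are orthogonal on $B_{2D}$. We apply Bessel's inequality and
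Lemma \ref{flat}(1), and then average over the fixed letters by Minkowski's
inequality. This gives
\[
\sum_{\deg d=D}\|\beta_d\|^2\ll\kappa^{2D}\sum_\eta\Pr(\,[y]_s=\eta)^2
\ll\kappa^{2D+j}q^{-2j}.
\]
Lemma \ref{gcd} gives $\sum_{\deg d=D}|(d,f)|\le q^{3D/2}e^{o(\sqrt n)}$. By
\eqref{half} and Cauchy's inequality, the sum of $|T(d,\chi)|$ over $d$ and
$\chi$ is $O((\kappa^3q^{-1/4})^De^{o(\sqrt n)})$.

Both $\kappa^6q^{-3/2}$ and $\kappa^3q^{-1/4}$ are less than $1$, and
$\max(D,j)>\rho_0/2$. The result follows.
\end{proof}

\begin{pro}
The contribution $\mathcal E$ to \eqref{circle} of the $\theta$ of level above
$\Delta$ is $O(e^{-cn})$.
\end{pro}

\begin{proof}
Put $l=(n+\Delta)/3$ and $k=n-l=2l-\Delta$, and cut the word after $k$ letters.

\smallskip
\emph{Step 1: dispersion.} We apply Cauchy's inequality in $x$, and then replace
the law of $x$ by the uniform law on $B_k$, using Lemma \ref{flat}(1). This gives
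\begin{equation}\label{disp}
|\mathcal E|^2\ll\kappa^k\,\E\,\K(y,y'),
\end{equation}
where $y,y'\in B_l$ come from independent words and $\K$ is defined as follows.
Pair $\Theta^2$ with $A_{<n}^2$ by $\psi(\theta G-\theta'G')$. Let $\V$ be the
annihilator of the image of the map
\[
A_{<k}^3\to A_{<n}^2,\qquad u\mapsto(u\cdot y,u\cdot y').
\]
Put $(G_0,G_0')=(f-z^ky_0,\,f-z^ky_0')$. Then $\K(y,y')$ is the sum of
$\psi(-\theta G_0+\theta'G_0')$ over those $(\theta,\theta')\in\V$ for which both
levels exceed $\Delta$. We shall prove that
\begin{equation}\label{goal}
\E\,\K(y,y')\ll\kappa^{2l}q^{-\Delta/3+o(n)}.
\end{equation}
Since $\kappa^{12000}<q$, this and \eqref{disp} prove the proposition.

We use the following remark several times. If $v\in A^3$ is primitive of degree
$t$, then
\begin{equation}\label{onto}
v\cdot A_{<r}^3=A_{<r+t}\qquad(r\ge t).
\end{equation}
Indeed, one first solves modulo a component of degree $t$, and then divides by
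that component.

If $y=y'$, then $|\V|=q^n$ by \eqref{onto}. So these pairs contribute
$O(\kappa^lq^{n-3l})=O(\kappa^lq^{-\Delta})$.

\smallskip
\emph{Step 2: the space $\V$.} Let $y\ne y'$. Then $w=y\times y'$ is not zero.
Let $g$ be the greatest common divisor of its components, and put
\[
i=2l-\deg w,\qquad\tau=\deg g+i,\qquad t=2l-\tau=\deg(w/g).
\]
Since $w\cdot y=0$, we have $\deg w_0<\deg w$. The kernel of the map in Step 1
consists of the multiples of $w/g$ of degree less than $k$. Hence
$\dim\V=\max(\Delta,\tau)$.

Call $(G,G')\in A_{<n}^2$ \emph{locally soluble} if the system $u\cdot y=G$,
$u\cdot y'=G'$ has a solution in $A^3$, and also has a solution in $K^3$ of
degree less than $k$. As $y$ is primitive, $y'\equiv\mu y\pmod g$ for some
$\mu\in A$. Moreover $y'-(y_0'/y_0)y=(0,w_2,-w_1)/y_0$ has degree $l-i$. So local
solubility is equivalent to
\begin{equation}\label{local}
G'\equiv\mu G\pmod g,\qquad\deg(G'-Gy_0'/y_0)<n-i .
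\end{equation}
Let $\V_0\subset\V$ be the annihilator of the locally soluble pairs. For each $G$
the solutions $G'$ of \eqref{local} form a coset of $gA_{<n-\tau}$. By
\eqref{ann}, the map $(\theta,\theta')\mapsto\theta'$ is therefore a bijection
from $\V_0$ onto $\{a/g\}+\Theta_i$. In particular $\dim\V_0=\tau$.

We claim that if $(\theta,\theta')\in\V$ and one of the two levels is at most
$\Delta$, then both are, and $(\theta,\theta')\in\V_0$. Say $\theta'$ has type
$(d,j)$ and level $\rho\le\Delta$. Taking $u\in dA_{<k-\rho}^3$ and using
\eqref{onto}, we see that $\theta$ annihilates $dA_{<n-\rho}$, as $\theta'$ does.
So its level is at most $\rho$. Now let $(G,G')$ be locally soluble. Choose
$u\in A_{<k}^3$ which is congruent modulo $d$ to the solution in $A^3$, and which
differs from the solution in $K^3$ by a vector of degree less than $k-j$. Then
$G-u\cdot y$ and $G'-u\cdot y'$ lie in $dA_{<n-\rho}$. So $(\theta,\theta')$
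annihilates $(G,G')$, as claimed.

\smallskip
\emph{Step 3: pairs with $\tau>\Delta$.} Here $\V=\V_0$. For $d\mid g$ and
$j\le i$, consider the subgroup of $\V_0$ on which $\theta'\in\{a/d\}+\Theta_j$.
The sum of $\psi(-\theta G_0+\theta'G_0')$ over it is at most $|d|q^j$ in
modulus. By \eqref{local} it vanishes unless $d\mid f(1-\mu)$.

Since $\tau+\Delta\le n$, an element of $\{a/g\}+\Theta_i$ has level at most
$\Delta$ exactly when it lies in $\{a/d\}+\Theta_j$ for some such $d,j$ with
$\deg d+j\le\Delta$. So M\"obius inversion expresses $\K$ through these subgroup
sums, and
\[
|\K|\le q^{o(n)}q^i\min\{|g|,\ |g_1|\,|(g,f)|\},\qquad g_1=(g,1-\mu).
\]
Note that $g_1$ divides the nonzero vector $y-y'$.

For given $g$ and $\tau$ there are $O(q^{2l+2t})$ pairs $(y,y')$. Indeed, $y$ and
$w$ determine $y'$. The pairs $(y,w/g)$ of orthogonal primitive vectors are
counted by applying \eqref{onto} to the one of smaller degree. So these pairs
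have probability $O(\kappa^{2l}q^{-2\tau})$.

Fix $\tau$ and $i$. The pairs with $|g_1|\le q^{2\tau/3}$ contribute
\[
\ll\kappa^{2l}q^{o(n)}q^{i+2\tau/3-2\tau}\sum_{\deg g=\tau-i}|(g,f)|
\ll\kappa^{2l}q^{-\tau/3+o(n)} .
\]
The other pairs have probability
$\ll\kappa^l\sum_{|g_1|>q^{2\tau/3}}|g_1|^{-3}\ll\kappa^lq^{-4\tau/3}$, and
$|\K|\le q^{\tau+o(n)}$ on them. They obey the same bound. Summing over
$\tau>\Delta$ and $i$, we stay within \eqref{goal}.

\smallskip
\emph{Step 4: a formula for $\tau\le\Delta$.} By Step 2, $\K$ is now the sum over
$\V\setminus\V_0$. It vanishes unless $(G_0,G_0')$ is locally soluble, and in
that case
\[
\K=q^\Delta\,\one\{x\cdot y=x\cdot y'=f\text{ for some }x\in B_k\}-q^\tau .
\]
Assume $\deg w_1\le\deg w_2$. The case $\deg w_1>\deg w_2$ is treated in the same
way, with the indices $1$ and $2$ exchanged. Put
\[
W=w_2=y_0y_1'-y_1y_0',\qquad\gamma=-w_1=y_0y_2'-y_2y_0' .
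\]
Let $x^*\in A^3$ solve $x\cdot y=x\cdot y'=f$. The solutions in $A^3$ are
$x^*+A\,w/g$. By comparison with the solution over $K$, such a solution lies in
$B_k$ exactly when $\deg x_2<k$. Since $\deg(W/g)=k+\Delta-\tau$, we obtain
\begin{equation}\label{kform}
\K=q^\tau\sum_{0\ne h\in A_{<\Delta-\tau}}\psi\Bigl(\frac{hx_2^*}{W/g}\Bigr).
\end{equation}
Eliminating $x_0^*$ from the two equations gives
\begin{equation}\label{inv}
x_2^*\,\gamma\equiv f\,(y_0-y_0')\pmod W .
\end{equation}

\smallskip
\emph{Step 5: cancellation.} Fix $g$, $i$ and $h$, in $q^{\Delta+o(n)}$ ways. We
write the expectation as a uniform average over $B_l^2$, with weights in $y$ and
in $y'$ which are $O(\kappa^l)$.

Let $g_0=(y_0,y_0')$. We have $\deg g_0>9\Delta$ for a proportion
$O(q^{-9\Delta})$ of $B_l^2$. Otherwise $y_0\ne y_0'$. Write $W=UV$, where $V$ is
the product of the primes which divide $W$ exactly once and do not divide
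\[
H=ghfy_0y_0'(y_0-y_0').
\]
Then $g$ and $g_0$ divide $U$. For fixed $y_0,y_0'$, each of $W$ and $\gamma$ is
uniform on $g_0A_{<2l-\deg g_0}$. Every prime factor of $U'=U/g_0$ divides $H$ or
is repeated, and the sum of $|U'|^{-2/3}$ over all such $U'$ is $q^{o(n)}$. It
follows that $\deg U\le18\Delta$ outside a proportion $q^{-3\Delta+o(n)}$. The
excluded pairs contribute $O(\kappa^{2l}q^{-\Delta+o(n)})$ in all.

Now fix $y_0,y_1,y_0',y_1'$ with $\deg W=2l-i$ and $\deg U\le18\Delta$. Fix also
the classes of $y_2,y_2'$ modulo $U$, and their coefficients of degree at least
$l-i$. The latter choices number at most $q^{38\Delta}$.

The possible values of $x_2^*$ are those for which $(f-x_2^*y_2,f-x_2^*y_2')$
vanishes in $A^2/\bigl(A(y_0,y_0')+A(y_1,y_1')\bigr)$. This module is the sum of
a part killed by $U$ and a part killed by $V$. On the first part the condition is
determined by the data we have fixed. On the second it is \eqref{inv} modulo $V$.
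So all conditions on $(y,y')$ from Step 4, including the value of $g$, are now
decided, except for $(\gamma,V)=1$. Up to a constant of modulus one, the term of
\eqref{kform} equals
\[
\Phi(\gamma)=\one\{(\gamma,V)=1\}\,\psi(b\bar\gamma/V).
\]
Here $\bar\gamma$ is the inverse of $\gamma$ modulo $V$, and $b$ is fixed and
prime to $V$.

It remains to bound $B=\E\,\phi(y_2)\phi'(y_2')\Phi(\gamma)$, where $y_2,y_2'$
are uniform on $A_{<l}$ and $|\phi|,|\phi'|\le1$. As $V$ is prime to $g_0$ and
divides $W/g_0$, the residue of $\gamma$ modulo $V$ is uniform. Two applications
of Cauchy's inequality give
\[
|B|^4\le\E_{r,r'}\Bigl|\E_{\gamma\bmod V}\,
\Phi(\gamma)\overline{\Phi(\gamma+r)}\,
\overline{\Phi(\gamma+r')}\Phi(\gamma+r+r')\Bigr|,
\]
with $r$ uniform on $y_0A_{<l}$ and $r'$ uniform on $y_0'A_{<l}$.

The inner average factors over the primes $p\mid V$. If $p\nmid rr'(r+r')$, the
phase is a rational function with four simple poles, and the factor is
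$O(|p|^{-1/2})$ by Weil's bound \cite{MM}. The other factors are at most $1$.
Each of $r,r',r+r'$ has a common divisor with $V$ of norm above $|V|^{1/6}$ with
probability at most $q^{o(n)}|V|^{-1/6}$. If none of them has, the inner average
is at most $q^{o(n)}|V|^{-1/4}$. Hence $|B|\le q^{o(n)}|V|^{-1/24}$.

Finally $\deg V\ge2l-19\Delta$. So the pairs which were not excluded contribute
\[
\ll\kappa^{2l}q^{40\Delta-(2l-19\Delta)/24+o(n)}
\le\kappa^{2l}q^{41\Delta-n/36+o(n)}\ll\kappa^{2l}q^{-\Delta}.
\]
This proves \eqref{goal}, and with it Theorem \ref{main}.
\end{proof}

\subsection{Almost every denominator-II}

\begin{proof}[Proof of Theorem \ref{almost}]
Consider the contribution to \eqref{circle} of the levels above $\rho_0$. By
Parseval's identity its mean square over $f$ is the sum of
$|\E\,\psi(\theta P)|^2$ over these $\theta$. Applying \eqref{addmult} to two
independent copies of $P$, we see that the $\theta$ of type $(d,j)$ give
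\[
\sum_a\nolimits^*\sum_{j(\chi)=j}|\E\,\chi(P)\psi(aP/d)|^2 .
\]
By \eqref{point} the mean square is therefore
\[
\ll\sum_{\rho>\rho_0}(\rho+1)(\kappa^2q^{1-m})^\rho .
\]
The hypothesis means that $\kappa^2<q^{m-1}$, so this is $O(e^{-c\sqrt n})$.
Chebyshev's inequality and Proposition \ref{major} complete the proof.
\end{proof}

\end{document}
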